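\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\cH{\mathcal H}
\newcommand\cK{\mathcal K}
\DeclareMathOperator{\ind}{ind}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Example}{Example}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\begin{document}

\title[Components of strata of Abelian differentials]
{Connected components of the strata of Abelian differentials:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kontsevich and Zorich showed that the connected components of a stratum
of Abelian differentials are distinguished by hyperellipticity and by
the parity of the spin structure. We give a short elementary proof of
their classification, for all strata and all genera. It uses one move
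on cyclic words. The main step is to minimize the distance between the
two occurrences of a letter.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Strata of Abelian differentials}

Let $g\ge2$, and let $\mu=(k_1,\dots,k_n)$ be a list of positive
integers with sum $2g-2$. The \emph{stratum} $\cH(\mu)$ parametrizes
pairs $(C,\omega)$, where $C$ is a compact Riemann surface of genus $g$
and $\omega$ is a holomorphic $1$-form whose zeroes have orders
$k_1,\dots,k_n$. Integrating $\omega$ makes $C$ a translation surface,
with cone angle $2\pi(k+1)$ at a zero of order $k$. A \emph{saddle
connection} is a straight segment with zeroes at its ends and none
inside. We use two classical facts about these surfaces.

\smallskip
\noindent\textbf{Period coordinates} \cite{M82,V82,V90}. The stratum is
a complex algebraic orbifold of dimension $2g+n-1$, on which the class
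of $\omega$ in $H^1(C,\text{zeroes};\mathbb C)$ is a local coordinate.
A surface glued from polygons depends continuously on their sides.

\smallskip
\noindent\textbf{Minimality} \cite{Ke,MT}. If there is no vertical
saddle connection, then every vertical ray that does not run into a
zero is dense. This includes the rays issued from zeroes.

\smallskip
The only other input, apart from basic facts on curves, is the standard
description of the parity of a spin structure, stated in
Section~\ref{ss:parity}.

\subsection{Earlier proofs of the classification}

The components of the strata were found by M.~Kontsevich and
A.~Zorich~\cite{KZ}. Their proof combines Rauzy classes, local
surgeries, deformation theory of zeroes, and a case analysis of
separatrix diagrams. Combinatorial proofs, phrased in terms of Rauzy
classes, were given by J.~Fickenscher~\cite{F}, by Q.~De~Mourgues and
A.~Sportiello~\cite{DS}, and by De~Mourgues~\cite{D2}. Recently
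P.~Apisa and J.~Aygun~\cite{AA} classified the components of all strata
of $k$-differentials. This gives another proof, which rests on the
multiscale compactification.

The proof below needs no Rauzy induction, no compactification, and no
list of normal forms or of special configurations in small genus. It
does borrow several ideas. The general plan is that of~\cite{KZ}: treat
$\cH(2g-2)$ by adding handles, and reach the other strata by breaking up
the zero. So is the use of surfaces with one cylinder, developed further
in~\cite{Z}. Our move is the one introduced by C.~Boissy~\cite{B14}, who
suggested that its equivalence classes correspond to components. For
Abelian differentials this was proved by De~Mourgues~\cite{D3} with the
labelling method of~\cite{D2}; that is the work closest to ours.
Arithmetic properties of the angle of a handle are exploited
in~\cite{L,B15}, and our operation $D\mapsto D_j$ is a combinatorial
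form of the change of prong matching used in~\cite{AA}.

The simplification comes from two arguments that appear to be new.
Proposition~\ref{pr:gap} finds a handle of the smallest possible angle
in every nonhyperelliptic component of $\cH(2g-2)$.
Lemma~\ref{lm:twist} then yields all the remaining identifications of
components, and explains why the general pattern starts in genus four.

\section{Formulation of results}

\subsection{Hyperelliptic components}

Consider the form $dx/y$ on the curve $y^2=f(x)$, where $f$ has simple
roots. For $\deg f=2g+1$ we obtain exactly the points of $\cH(2g-2)$
with $C$ hyperelliptic. For $\deg f=2g+2$ we obtain exactly the points
of $\cH(g-1,g-1)$ whose zeroes are exchanged by a hyperelliptic
involution. Both loci are closed and irreducible. Allowing for affine
changes of $x$, their dimension is $\deg f-1$, which is the dimension
of the stratum. So each is a connected component. These are the
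\emph{hyperelliptic components}.

\subsection{Parity of the spin structure}
\label{ss:parity}

If $\omega$ has divisor $2l_1P_1+\dots+2l_nP_n$, its \emph{parity} is
\[
\varphi(\omega)=\dim H^0\bigl(C,\mathcal O(l_1P_1+\dots+l_nP_n)\bigr)
\bmod 2 .
\]
It is constant on connected components, by theorems of Atiyah~\cite{At}
and Mumford~\cite{Mu}. For a smooth closed curve $\alpha$ avoiding the
zeroes, let $\ind\alpha$ be the number of turns of its tangent relative
to the horizontal direction. If simple curves $\alpha_i,\beta_i$ form a
symplectic basis of $H_1(C;\mathbb Z/2)$, then
\begin{equation}
\label{eq:arf}
\varphi(\omega)=\sum_{i=1}^g(\ind\alpha_i+1)(\ind\beta_i+1)\bmod 2 .
\end{equation}
This is Johnson's formula~\cite{J} for the spin structure of which
$\sqrt\omega$ is a section.

\subsection{Main results}

We prove the two theorems of~\cite{KZ}.

\begin{Theorem}
\label{th:large}
Let $g\ge4$.
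\begin{enumerate}
\item The stratum $\cH(2g-2)$, and for odd $g$ the stratum
$\cH(g-1,g-1)$, have exactly three components: the hyperelliptic one,
and a nonhyperelliptic one of each parity.
\item Any other stratum with only even orders has exactly two
components, one of each parity.
\item For even $g$, the stratum $\cH(g-1,g-1)$ has exactly two
components, one of which is hyperelliptic.
\item Every remaining stratum is nonempty and connected.
\end{enumerate}
\end{Theorem}

\begin{Theorem}
\label{th:small}
In genus two, $\cH(2)$ and $\cH(1,1)$ are equal to their hyperelliptic
components. In genus three, $\cH(4)$ and $\cH(2,2)$ each have exactly
two components, the hyperelliptic one and an odd one, and the remaining
strata are nonempty and connected.
\end{Theorem}

\subsection{Plan of the proof}

In Section~\ref{s:diagrams} we encode surfaces with one horizontal
cylinder by cyclic words, and define a move on these words. Every
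component contains such a surface, and the move preserves the
component. So the number of components is at most the number of
equivalence classes of words.

In Section~\ref{s:surgery} we show that splitting a zero and adding a
handle are well defined on classes. In Section~\ref{s:components} we
use these operations to bound the number of classes, first for one
zero and then in general. The two invariants show that the bound is
attained.

\section{Diagrams with one cylinder}
\label{s:diagrams}

\subsection{Diagrams and their vertices}

\begin{Definition}
A \emph{diagram} is a pair $D=(\sigma,\tau)$ of cyclic orders, called
\emph{top} and \emph{bottom}, on an alphabet of at least two letters. We
regard $\sigma$ and $\tau$ as cyclic permutations, and identify diagrams
that differ by renaming the letters.
\end{Definition}

Picture a horizontal cylinder whose top and bottom are divided, from
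left to right, into segments labelled in these orders. Glue the
segments that carry the same letter. Each letter $b$ becomes an edge
with an initial end $b^+$ and a terminal end $b^-$. Going
counterclockwise around a vertex,
\begin{equation}
\label{eq:next}
b^-\text{ is followed by }(\sigma b)^+,\qquad
b^+\text{ is followed by }(\tau^{-1}b)^- .
\end{equation}
We call the cycles of this rule the \emph{vertices} of $D$, and write
them as cyclic words in parentheses. They determine $D$. Signs alternate
along each word, and we usually omit them. The two ends of a letter are
never adjacent, since $\sigma$ and $\tau$ have no fixed points.

We number the vertices, and say that $D$ has \emph{type}
$(k_1,\dots,k_n)$ if the $i$-th vertex has length $2k_i+2$. The value
$k_i=0$ is allowed in auxiliary diagrams. By Euler's formula, the glued
surface has genus $g$ with $\sum k_i=2g-2$.

If a vertex has the form $(aUaV)$, we call the words $U$ and $V$ the
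\emph{gaps} of the letter $a$. Their lengths $|U|$ and $|V|$ are even
and positive. A \emph{subword} always consists of consecutive symbols.

\begin{Lemma}
\label{lm:closed}
In a diagram with one vertex, no nonempty proper subword contains both
ends of each of its letters.
\end{Lemma}

\begin{proof}
Such a subword has even length. So it is a concatenation of pairs,
either all of the form $b^-(\sigma b)^+$ or all of the form
$b^+(\tau^{-1}b)^-$. Its set of letters is then invariant under $\sigma$
or under $\tau^{-1}$, and hence is the whole alphabet.
\end{proof}

\subsection{Turning a letter}

A \emph{corner} is a place between two consecutive symbols of a vertex.
By~\eqref{eq:next}, the corners are also the places between consecutive
letters of the top order and of the bottom order. Top and bottom corners
alternate around each vertex.

Given a top corner and a bottom corner, we can \emph{insert} a new
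letter $e$ at these places of the two orders. To find the new vertices,
cut the old ones at the two corners. According to whether the corners
lie at one vertex or at two, rule~\eqref{eq:next} gives
\begin{equation}
\label{eq:insert}
(UV)\ \longmapsto\ (eU)(eV)
\qquad\text{or}\qquad
(U)(V)\ \longmapsto\ (eUeV).
\end{equation}
The other vertices do not change. Conversely, deleting a letter $e$ from
both orders of a diagram $E$ gives a diagram $E/e$, from which $E$ is
obtained by an insertion.

\begin{Definition}
To \emph{turn} a letter $e$ is to delete it and insert it again, with
each of its two corners replaced by the next corner around the vertex.
\end{Definition}

In terms of the orders, let $x=\sigma e$ and $y=\tau^{-1}e$. The turn
puts $e$ just after $y$ in the top order, and just before $x$ in the
bottom order. In terms of the vertices, let $\rho$ be the operation that
carries the first symbol of a word to its end. The turn is
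\begin{equation}
\label{eq:turn}
(eUeV)\mapsto(e\,\rho U\,e\,\rho V)
\qquad\text{or}\qquad
(e\,xU)(e\,yV)\mapsto(e\,Uy)(e\,Vx).
\end{equation}
In both cases, the symbol following each end of $e$ is carried to the
place just before the other end, and the two ends of $e$ exchange their
signs. The vertices keep their numbers and their lengths. The following
is immediate from these descriptions.

\begin{Lemma}
\label{lm:commute}
Let $c\ne e$, and suppose that neither end of $c$ is followed by an end
of $e$. Then turning $c$ commutes with deleting $e$, and leaves each end
of $e$ at its vertex. \qed
\end{Lemma}

A turn has finite order. Diagrams are \emph{equivalent} if they are
related by turns. We write $[D]$ for the class of $D$, and $\cK(\mu)$
for the set of classes of type $\mu$.

For a one-vertex diagram $D=(cPcQ)$ and an even integer $j$, put
\[
D_j=(c\,P\,c\,\rho^jQ).
\]
This is a diagram, obtained by advancing only one of the two corners at
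which $c$ is inserted. Turning $c$ exactly $|P|$ times shows that
\begin{equation}
\label{eq:period}
[D_{j+|P|}]=[D_j].
\end{equation}

Call a diagram \emph{symmetric} if $\tau=\sigma^{-1}$, that is, if the
two ends of any letter are followed by the same letter. The symmetric
diagram on $2g-1$ letters has one vertex, $(cPcP)$, where $P$ lists the
$2g-2$ letters other than $c$. It is the only symmetric diagram of type
$(2g-2)$, and by~\eqref{eq:turn} it forms a class by itself. Since the
letters of $P$ are distinct,
\begin{equation}
\label{eq:break}
(c\,P\,c\,\rho^jP)\ \text{ is not symmetric unless $2g-2$ divides $j$.}
\end{equation}

\begin{Example}
\label{ex:three}
The symmetric diagram of genus three is $D=(1\,2345\,1\,2345)$. The
diagram $D_2=(1\,2345\,1\,4523)$ has top order $12345$ and bottom order
$13254$, and is not symmetric. Turning the letter $1$ changes it to
$(1\,3452\,1\,5234)$, with top order $23415$ and bottom order $31254$.
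\end{Example}

\subsection{Surfaces glued from a diagram}

Let $D$ have type $\mu$, with all $k_i\ge1$. Choose nonzero complex
numbers $z_b$ with $\operatorname{Re}z_b\ge0$, where equality holds for
at most one letter. Draw two periodic broken lines with sides $z_b$, one
in the top order and one in the bottom order, the first lying above the
second without touching it. The strip between them, modulo translation
by $\sum z_b$, is an annulus. Gluing the sides that carry the same
letter gives a \emph{realization} of $D$.

Any realization can be deformed to one with all $z_b=1$: raise the top
line far enough, then move the $z_b$ linearly. At that point each corner
has angle $\pi$. So all realizations of $D$ lie in $\cH(\mu)$, and in
one component, which we denote by $\cH_D$.

\begin{Proposition}
\label{pr:exists}
Every component of $\cH(\mu)$ is $\cH_D$ for some diagram $D$ of type
$\mu$.
\end{Proposition}

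\begin{proof}
The component contains a surface with all periods in
$\mathbb Q+i\mathbb Q$. This surface is a branched cover of a square
torus, so it has a closed horizontal leaf $\gamma$ free of zeroes. Apply
a shear $(x,y)\mapsto(x+ty,y)$ with $t$ irrational. The surface stays in
the component, $\gamma$ stays horizontal, and no saddle connection is
vertical. By minimality, every vertical ray meets $\gamma$ unless it
first runs into a zero.

We now use the rectangles of Veech~\cite{V82}. A finite, nonempty set of
points of $\gamma$ flow upward into a zero before returning to $\gamma$.
These points cut $\gamma$ into intervals, each of which sweeps out a
rectangle before it returns. The rectangles tile the surface. Each
vertical side of a rectangle contains a zero, and only one, since there
are no vertical saddle connections.

In each rectangle, join these two zeroes by a segment, and cut the
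surface along all the segments. The lower parts of the rectangles line
up along the upper side of $\gamma$, and the upper parts along its lower
side. Neighbouring parts share a vertical side, which runs from $\gamma$
to a zero. Together they form an annulus between two broken lines, and
each segment occurs once in each line. Thus the surface is a realization
of a diagram whose vertices are the zeroes.
\end{proof}

\begin{Proposition}
\label{pr:turn}
If $D$ and $D'$ are equivalent, then $\cH_D=\cH_{D'}$.
\end{Proposition}

\begin{proof}
Let $D'$ be obtained by turning $e$, and put $x=\sigma e$,
$y=\tau^{-1}e$. Realize $D$ with $z_e=i$, with all other $z_b=1$, and
with the top line far above the bottom line.

The consecutive sides $e,x$ of the top line span a triangle inside the
annulus. Cut it off, glue it to the side $x$ of the bottom line, and
give the name $x$ to the new cut. The top line has lost $e$, and the
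bottom line has gained a side $-i$ just before $x$.

Next, the consecutive sides $y,e$ of the bottom line span a triangle
inside the annulus; this is also true when $y=x$. Cut it off, glue it to
the side $y$ of the top line, and give the name $y$ to the new cut. The
bottom line has lost its original side $e$, and the top line has gained
a side $-i$ just after $y$.

The two sides $-i$ are the two copies of $e$. So the same surface is a
realization of $D'$, with $z_e=-i$.
\end{proof}

\begin{Corollary}
\label{cr:onto}
The map $[D]\mapsto\cH_D$ sends $\cK(\mu)$ onto the set of components of
$\cH(\mu)$. \qed
\end{Corollary}

\subsection{The two invariants in terms of diagrams}

\begin{Lemma}
\label{lm:hyp}
If $\cH_D$ is a hyperelliptic component, then $D$ is symmetric.
\end{Lemma}

\begin{proof}
Realize $D$ with distinct positive real $z_b$. The hyperelliptic
involution takes $\omega$ to $-\omega$. So it permutes the horizontal
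saddle connections, preserving their lengths and reversing their
directions. Hence it exchanges $b^+$ and $b^-$ for every letter $b$. It
also preserves the counterclockwise order of the ends, so
$\sigma b=\tau^{-1}b$ by~\eqref{eq:next}.
\end{proof}

When all orders are even, write $\varphi(D)$ for the parity of $\cH_D$.

\begin{Lemma}
\label{lm:parity}
\textup{(a)} If all orders of $E$ are even and $e$ joins two distinct
vertices, then $\varphi(E/e)=\varphi(E)$.

\textup{(b)} If $D=(cPcQ)$ has one vertex and $|Q|=4$, then
$\varphi(D_2)\ne\varphi(D)$.
\end{Lemma}

\begin{proof}
Let $S(D)$ be the surface glued from a horizontal cylinder, with small
discs around the vertices removed. It consists of the cylinder and one
band for each letter, running vertically from the top to the bottom.
Inserting a letter attaches one more band at the two chosen corners,
and does not change the indices of the curves already present.

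(a) The surfaces $S(E/e)\subset S(E)$ have the same genus. So one system
of curves computes both parities in~\eqref{eq:arf}.

(b) The surface $S(D/c)$ has genus $g-1$ and two boundary circles,
corresponding to $(P)$ and $(Q)$. Choose in it a standard system of
curves $\alpha_i,\beta_i$, $i<g$. Choose a simple arc $\delta$, disjoint
from them, between the two corners at which $c$ is inserted in $D$.
Close up $\delta$ through the band $c$ to get $\beta_g$. Let $\alpha_g$
run parallel to the circle of $(Q)$ and cross $\delta$ once. It passes
four corners of angle $\pi$, so $\ind\alpha_g=\pm2$. These curves form a
symplectic basis for $D$.

For $D_2$ we use the same curves, except that $\delta$ is prolonged
along the circle of $(Q)$ by two corners before it enters the band. This
is an angle of $2\pi$, so $\ind\beta_g$ changes by $\pm1$. As
$\ind\alpha_g+1$ is odd, the sum~\eqref{eq:arf} changes.
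\end{proof}

\section{Two surgeries on classes of diagrams}
\label{s:surgery}

\subsection{Splitting a vertex}

Let $k_1,k_2\ge0$ with $k_1+k_2\ge2$, and let $D$ have type
$(k_1+k_2,k_3,\dots,k_n)$. Write its first vertex as $(UV)$, with
$|U|=2k_1+1$ and $|V|=2k_2+1$. The insertion $(UV)\mapsto(eU)(eV)$ gives
a diagram of type $(k_1,k_2,k_3,\dots,k_n)$, called a \emph{splitting}
of $D$.

\begin{Lemma}
\label{lm:split}
Splitting induces a well-defined surjective map
\[
\cK(k_1+k_2,k_3,\dots,k_n)\longrightarrow\cK(k_1,k_2,k_3,\dots,k_n).
\]
\end{Lemma}

\begin{proof}
Turning $e$ shifts the subword $U$ by one step around $(UV)$. So all
splittings of $D$ are equivalent.

Let $D'$ be obtained from $D$ by turning $c$. There are
$2(k_1+k_2)+2\ge6$ positions for $U$, and in at most four of them $U$ or
$V$ ends with $c$. Take the splitting $E$ given by one of the other
positions. By Lemma~\ref{lm:commute}, turning $c$ in $E$ gives a
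splitting of $D'$. So the map is well defined.

For surjectivity we need, in each class, a diagram with a letter joining
the vertices $1$ and $2$. The graph of any diagram is connected, since
the top order is a closed walk through all its edges. Among the diagrams
of the class, take a shortest path from vertex $1$ to vertex $2$.
Suppose it has at least two edges. Let $c$ and $b$ be the first two, and
let $u$ be the vertex between them. Turn $c$ until the end of $b$ at $u$
has moved to vertex $1$. This affects only the ends at these two
vertices, so we obtain a shorter path, a contradiction.
\end{proof}

We write $s_k\colon\cK(2g-2)\to\cK(k,2g-2-k)$ for the map that splits a
single vertex.

\subsection{Adding a handle}

Let $E=(R)(V)$ have type $(0,2g-2)$ with $g\ge2$, so that $|R|=2$.
Insert a letter $a$ at one corner of each vertex. The result $(aRaV)$ is
a one-vertex diagram of genus $g+1$, called a \emph{joining} of $E$.

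\begin{Lemma}
\label{lm:join}
Joining induces a well-defined map $\cK(0,2g-2)\to\cK(2g)$. Its image
contains the class of every diagram with a gap of length two.
\end{Lemma}

\begin{proof}
One of the two corners is top and the other is bottom, so the corner of
$(V)$ determines the corner of $(R)$. Turning $a$ therefore runs through
all joinings of $E$.

Let $E'$ be obtained from $E$ by turning $c$. The two letters of $R$ are
distinct, so we can cut $(R)$ so that it does not end with $c$. This
leaves $2g-1\ge3$ ways to cut $(V)$, of which at most two end with $c$.
Take one of the others. By Lemma~\ref{lm:commute}, turning $c$ in
$(aRaV)$ gives a one-vertex diagram that becomes $E'$ when $a$ is
deleted. This is a joining of $E'$, so the map is well defined.

Finally, any diagram $(aRaV)$ with $|R|=2$ is a joining of $(R)(V)$.
\end{proof}

Let $h\colon\cK(2g-2)\to\cK(2g)$ be $s_0$ followed by joining. Since
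$s_0$ is surjective, the image of $h$ contains the class of every
diagram with a gap of length two.

\subsection{Surgery inside a gap}

A surgery performed inside a gap changes the length of that gap, and so
changes the period in~\eqref{eq:period}. This gives new equivalences.

\begin{Lemma}
\label{lm:twist}
Let $D=(cPcQ)$ be a one-vertex diagram of genus $g\ge2$.

\textup{(a)} If $0\le2k<|P|$, then $s_k[D]=s_k[D_{-2k}]$.

\textup{(b)} We have $h[D]=h[D_4]$.
\end{Lemma}

\begin{proof}
(a) Write $P=FP'$ with $|F|=2k+1$, and take the splitting
\[
(eF)\,(c\;eP'\;c\;Q).
\]
The gap $eP'$ has length $|P|-2k$. Turn $c$ that many times. This gap
returns to itself, and we obtain a splitting of $D_{|P|-2k}$. Now
use~\eqref{eq:period}.

(b) Take the same splitting with $k=0$, and join its vertices using the
corner between $c$ and $e$. We obtain
\[
(c\;aRa\,eP'\;c\;Q),
\]
where $R$ is $eF$ or $Fe$. The first gap of $c$ has length $|P|+4$. Turn
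$c$ that many times. We obtain the result of the same two surgeries on
$D_{|P|+4}$, and again use~\eqref{eq:period}.
\end{proof}

\section{Connected components of the strata}
\label{s:components}

\subsection{The stratum with one zero}

The following proposition is the main step of the proof.

\begin{Proposition}
\label{pr:gap}
Let $D$ be a one-vertex diagram of genus $g\ge2$ that is not symmetric.
Then $g\ge3$, and $D$ is equivalent to a diagram with a gap of length
two.
\end{Proposition}

\begin{proof}
Let $m$ be the least length of a gap in any diagram of the class $[D]$.
Consider a diagram $(aUaV)$ in this class with $|U|=m$. Call the letters
of $U$ \emph{marked}. By the choice of $m$, none of them occurs twice in
$U$, so each occurs once in $U$ and once in $V$. Number the places in
$U$, and those in $V$, starting from $0$. We claim that, for every such
diagram,
\begin{equation}
\label{eq:claim}
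\begin{gathered}
m\text{ divides }|V|,\text{ and the two places}\\
\text{of a marked letter are congruent modulo }m.
\end{gathered}
\end{equation}
Let a marked letter $b$ have place $i$ in $U$ and place $j$ in $V$. Turn
$a$ exactly $t$ times, where $t=j$ or $t=j+|V|$. Then $b$ comes first in
$\rho^tV$. Its place in $\rho^tU$ is the remainder $r$ of $i-t$ modulo
$m$. So $b$ now has a gap of length $m-r$, which forces $r=0$. The two
values of $t$ give~\eqref{eq:claim}.

If $|V|=m$, then~\eqref{eq:claim} gives $V=U$, and the class is the
symmetric one. So $|V|>m\ge2$. As $|U|+|V|=4g-4$, we get $g\ge3$.

Since $|V|>m$, the word $V$ contains unmarked letters. Read $V$
cyclically. The marked letters cut it into runs of unmarked ones. Some
letter $c$ occurs in two different runs. Otherwise, after turning $a$
until $V$ begins with a marked letter, any nonempty run would contradict
Lemma~\ref{lm:closed}.

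Turn $a$ until $V$ begins with $c$, and keep the names $U,V$ for the
rotated gaps. Then $V=cPcQ$, where both $P$ and $Q$ contain marked
letters. The gaps of $c$ are $P$ and $QaUa$. Turning $c$ exactly $|Q|$
times gives
\[
(aUa\;cPc\;Q)\ \longmapsto\ (aUa\;Q\;c\,\rho^{|Q|}P\,c).
\]
A marked letter of $Q$ keeps its place in $U$, while its place in the
other gap of $a$ drops by $|P|+2$. Both diagrams
satisfy~\eqref{eq:claim}, so $m$ divides $|P|+2$.

Starting from the other occurrence of $c$, we find in the same way that
$m$ divides $|Q|+2$. Hence $m$ divides $|P|+|Q|+4=|V|+2$. It also
divides $|V|$, so $m=2$.
\end{proof}

Let $N_g$ be the number of classes in $\cK(2g-2)$ other than the
symmetric one.

\begin{Proposition}
\label{pr:minimal}
We have $N_2=0$, $N_3=1$, and $N_g=2$ for $g\ge4$. For $g\ge4$ the two
nonsymmetric classes have opposite parities. They are $[D]$ and $[D_2]$
for a diagram $D=(cPcQ)$ with $|P|=4g-8$ and $|Q|=4$.
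\end{Proposition}

\begin{proof}
By Proposition~\ref{pr:gap}, $N_2=0$, and every nonsymmetric class of
genus $g+1$ lies in the image of $h$. Hence $N_{g+1}\le N_g+1$, so
$N_3\le1$ and $N_4\le2$.

For $g\ge4$ the number $2g-2$ does not divide $4$.
By~\eqref{eq:break} and Lemma~\ref{lm:twist}(b), the map $h$ then takes
the same value on the symmetric class as on some other class. Hence
$N_{g+1}\le N_g$, and $N_g\le2$ for all $g$.

Example~\ref{ex:three} shows that $N_3=1$. For $g\ge4$, split a
one-vertex diagram of genus $g-1$ to type $(1,2g-5)$. Insert a letter
$c$ at a top corner of one vertex and a bottom corner of the other. This
gives $D=(cPcQ)$ with $|P|=4g-8$ and $|Q|=4$. Neither $D$ nor $D_2$ is
symmetric, because $|P|\ne|Q|$. Their parities differ by
Lemma~\ref{lm:parity}(b), so their classes differ by
Proposition~\ref{pr:turn}.
\end{proof}

\subsection{General strata}

\begin{Proposition}
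\label{pr:merge}
Let $1\le k\le g-1$.

\textup{(a)} If $k<g-1$, then $s_k$ takes the same value on the
symmetric class as on some nonsymmetric class.

\textup{(b)} If $k$ is odd and $g\ge4$, then $s_k$ takes the same value
on the two nonsymmetric classes.
\end{Proposition}

\begin{proof}
(a) We have $0<2k<2g-2$. Apply Lemma~\ref{lm:twist}(a) to the symmetric
diagram, and use~\eqref{eq:break}.

(b) Take $D$ from Proposition~\ref{pr:minimal}. We have
$2k\le2g-2<4g-8=|P|$, so Lemma~\ref{lm:twist}(a) applies. Since $k$ is
odd and $|Q|=4$, we have $D_{-2k}=D_2$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:large} and~\ref{th:small}]
\emph{Upper bound.} Let $\mu$ have at least two entries, and let $k$ be
any one of them. The order of the entries is immaterial, so
Lemma~\ref{lm:split} gives surjections
\[
\cK(2g-2)\xrightarrow{\ s_k\ }\cK(k,2g-2-k)\longrightarrow\cK(\mu).
\]
Suppose that $\mu\ne(g-1,g-1)$. Then some entry is smaller than $g-1$.
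If there is an odd entry, there are at least two, and the smallest odd
entry is smaller than $g-1$. Choose $k<g-1$, odd if possible. For
$\mu=(g-1,g-1)$ take $k=g-1$. Propositions~\ref{pr:minimal}
and~\ref{pr:merge} now give the following upper bounds for the size of
$\cK(\mu)$, where a dash means that there is no such stratum.
\[
\begin{array}{l|ccc}
\mu & g=2 & g=3 & g\ge4\\ \hline
(2g-2) & 1 & 2 & 3\\
(g-1,g-1),\ g\text{ odd} & - & 2 & 3\\
(g-1,g-1),\ g\text{ even} & 1 & - & 2\\
\text{any other, all entries even} & - & - & 2\\
\text{any other, some entry odd} & - & 1 & 1
\end{array}
\]
By Corollary~\ref{cr:onto}, the same bounds hold for the number of
components.

\emph{Lower bound.} The strata in the first three rows have a
hyperelliptic component. This settles genus two.

Let $g\ge3$. Split a nonsymmetric one-vertex diagram repeatedly until it
has type $\mu$. The result is not symmetric, since deleting a letter
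from a symmetric diagram leaves it symmetric. By Lemma~\ref{lm:hyp},
every stratum therefore has a nonhyperelliptic component. If all orders
are even, these splittings preserve parity by
Lemma~\ref{lm:parity}(a). So for $g\ge4$, Proposition~\ref{pr:minimal}
provides a nonhyperelliptic component of each parity. Thus every bound
in the table is attained, by the components listed in the theorems.

It remains to find the parity of the nonhyperelliptic components of
$\cH(4)$ and $\cH(2,2)$. Write the divisor of $\omega$ as $2P_1+2P_2$,
possibly with $P_1=P_2$. If the parity is even, then
$\dim H^0(C,\mathcal O(P_1+P_2))\ge2$. So $P_1+P_2$ is a fibre of a
double cover of the sphere, and $\omega$ lies in the hyperelliptic
component. The other component is therefore odd.
\end{proof}

\begin{Remark}
Since the two bounds agree, the map of Corollary~\ref{cr:onto} is a
bijection. So the proof also recovers the description of the components
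by Boissy's move that was obtained in~\cite{D3}.
\end{Remark}

\end{document}
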